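\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Displaceability and continuation maps]
{Displaceability, continuation maps and the mean Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frauenfelder, Schlenk and van Koert on the
mean Euler characteristic of displaceable exact contact embeddings.
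The vanishing of symplectic homology, on which the theorem rests, is read off from
three explicit Hamiltonians $F<G<H$, of which the middle one has no periodic orbit of
positive action. Neither Rabinowitz Floer homology nor the pair-of-pants product is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,\lambda)$ be an exact symplectic manifold whose first Chern class vanishes
on~$\pi_2(V)$. We require $V$ to be \emph{convex}, that is, exhausted by Liouville domains:
compact domains along whose boundary the Liouville vector field of~$\lambda$ points outwards.
An \emph{exact contact embedding} of a closed cooriented contact manifold $(\Sigma,\xi)$
realizes $\Sigma$ as the boundary of a compact domain $W\subset V$, the \emph{filling},
in such a way that $\lambda|_\Sigma$ differs from a contact form for~$\xi$ by an exact form.
The embedding is \emph{displaceable} if some Hamiltonian isotopy of~$V$ moves $\Sigma$
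off itself.

For simply-connected $\Sigma$, every closed Reeb orbit $\gamma$ has a mean
index~$\Delta(\gamma)$. A contact form is \emph{index-positive} if all these numbers are
positive, and \emph{index-definite} if they are all positive or all negative.
The \emph{mean Euler characteristic} $\chi_m(W)$ is an averaged alternating sum of the
Betti numbers of positive equivariant symplectic homology, see Section~\ref{s:mean}.
Our subject is the main theorem of Frauenfelder, Schlenk and van Koert~\cite{FSvK}.

\medskip
\textbf{Theorem~A. }
{\it
Let $W$ be the filling of a displaceable exact contact embedding of a simply-connected
contact manifold $(\Sigma,\xi)$ of dimension $2n-1$.
\begin{itemize}
\item[{\rm (i)}] Every index-definite contact form for $\xi$ is index-positive.
The mean Euler characteristic of~$W$ exists and is a half-integer:
$$
\chi_m(W)\,=\,(-1)^{n+1}\,\frac{\chi(W,\Sigma)}{2}\,\in\,\tfrac12\Z .
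$$
\item[{\rm (ii)}] If $\Sigma$ is a rational homology sphere, then
$\chi_m(W)=\frac{(-1)^{n+1}}{2}$.
\end{itemize}
}

\medskip
The contact forms may be degenerate. In~\cite{FSvK} an index-definite form is assumed to
exist throughout. That the assertions on~$\chi_m$ hold without this assumption is known
from \cite[Theorem~4.1]{BO} and \cite[Section~4]{K2}.

The difficulty in Theorem~A is to show that the symplectic homology $SH_*(W)$ vanishes.
Both \cite{FSvK} and~\cite{K2} quote this from Ritter \cite[Theorem~13.4]{R}.
His proof combines Rabinowitz Floer homology and its vanishing for displaceable
hypersurfaces~\cite{CF}, the exact sequence which relates it to symplectic homology and
cohomology~\cite{CFO}, and the unital ring structure on symplectic cohomology.
We replace these three theories by one factorization of a continuation map,
$$
HF^{>0}(F)\,\longrightarrow\, HF^{>0}(G)=0\,\longrightarrow\, HF^{>0}(H).
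$$
Here $F<G<H$ are Hamiltonians on the completion of a large domain in~$V$, and the
composition is a map of the direct system that defines $SH_*(W)$. The middle group vanishes
because its chain complex has no generators. No spectral invariants or capacities are needed
either. From Floer theory we quote only the general properties listed in
Section~\ref{s:mean}, none of which involves displacement.

The closest earlier argument is that of Kang \cite[Corollary~A1]{K1}, who reports that
Cieliebak and Oancea found a similar one. It also factors through a complex without
generators, but it assumes that $W$ is displaceable in its own completion~$\widehat W$.
Theorem~A does not provide this, cf.~\cite[Question~4.2]{K2}.
To work in an arbitrary~$V$, we flatten the Hamiltonians and discard the additional orbits
by their action, a device from Viterbo's construction of the transfer map~\cite{V}.
Our contribution is the observation that one can flatten both Hamiltonians \emph{at the same
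height}. The one with the small slope then becomes constant far outside~$W$, which produces a
large action gap, while the one with the large slope becomes constant already inside~$W$, so
that its flow has displaceable support.
Other forms of the vanishing theorem can be found in \cite[Theorem~9.11]{CO}, \cite{FS}
and \cite[Section~3]{GS}.

\begin{remark}
The remaining ingredients are known, and we include their proofs.
Composing with a displacing map goes back to Hofer, see~\cite[Chapter~5]{HZ}, and the
integrated maximum principle is due to Abouzaid and Seidel \cite[Lemma~7.2]{AS}.
Corollary~\ref{c:chi} is deduced from the vanishing as in~\cite{K2} and
\cite[Proposition~3.1]{GS}. Paragraphs \ref{ss:index}--\ref{ss:rat} condense arguments
of~\cite{FSvK} and extend the first of them to degenerate forms.
\end{remark}

\section{Floer homology and the mean Euler characteristic}\label{s:mean}

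All homology groups have rational coefficients, and an \emph{orbit} of a Hamiltonian is a
$1$-periodic orbit. With $\omega=d\lambda$, our conventions for the Hamiltonian vector field,
the action and the Floer equation are
$$
\omega(X_H,\cdot)=-dH,\qquad
\A_H(x)=\int_{S^1}x^*\lambda-\int_{S^1}H_t(x(t))\,dt,\qquad
\partial_su+J(\partial_tu-X_H)=0 .
$$
The input of a differential or continuation map sits at $s=+\infty$.
The flow of $X_H$ is written~$\phi_H^t$.

Let $(W,\lambda)$ be a Liouville domain with boundary $\Sigma$, and put
$\alpha=\lambda|_\Sigma$. The completion $\widehat W$ contains $(0,\infty)\times\Sigma$,
where $\lambda=r\alpha$. There, an $\omega$-compatible $J$ is \emph{cylindrical} if it is
invariant under the Liouville flow and $\lambda\circ J=dr$.
All our almost complex structures are cylindrical at infinity.
The Hamiltonian vector field of a non-decreasing function $h(r)$ is $h'(r)$ times the Reeb
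vector field. Hence, along an orbit,
\begin{equation}\label{e:radial}
h'(r)\ \text{ is zero or a Reeb period, and the action equals }\ rh'(r)-h(r).
\end{equation}
The Reeb periods form a closed nowhere dense subset of $\R$, and we call $a>0$
\emph{admissible} if it is not one of them. The Floer homology of a non-degenerate Hamiltonian
on~$\widehat W$ that equals $ar+\mathrm{const}$ at infinity depends only on the admissible
slope~$a$. We denote it by~$HF(a)$. For $a<b$ there are continuation maps
$\kappa_{ab}\colon HF(a)\to HF(b)$, and $SH_*(W)=\varinjlim HF(a)$, see~\cite{V}.

We also use action filtered Floer homology, see \cite{FH,V} and \cite[Section~4]{BPS}.
On the completion of a Liouville domain, let $\mathcal H$ be the set of Hamiltonians which
equal a positive constant outside a compact set, have no orbit of action zero, and whose
orbits of positive action are non-degenerate. For $H\in\mathcal H$ the orbits of positive
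action, in all free homotopy classes, generate a Floer complex with homology $HF^{>0}(H)$.
If $H\le H'$ lie in~$\mathcal H$, a homotopy $L_s$ with $\partial_sL_s\le0$ induces a
continuation map
$$
HF^{>0}(H)\longrightarrow HF^{>0}(H').
$$
These maps are independent of the choices and compatible with composition.
Orbits of negative action may be degenerate: the action is monotone along solutions, so such
orbits never occur in the breaking of a cylinder whose two ends have positive action.

Suppose now that $\Sigma$ is simply-connected and that $c_1$ vanishes on~$\pi_2(W)$.
Then $SH_*(W)$, its positive part $SH^+_*(W)$, and their equivariant versions are $\Z$-graded,
the first two by the Conley--Zehnder index. Splitting off the constant orbits gives exact
sequences
\begin{gather}
SH_i(W)\longrightarrow SH_i^+(W)\longrightarrow H_{i+n-1}(W,\Sigma)
\longrightarrow SH_{i-1}(W), \label{e:les}\\
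SH^{S^1}_i(W)\longrightarrow SH_i^{S^1,+}(W)\longrightarrow
\bigoplus_{k\ge0}H_{i+n-1-2k}(W,\Sigma)\longrightarrow SH^{S^1}_{i-1}(W), \label{e:lesS1}
\end{gather}
and the skeleta of $BS^1=\C P^\infty$ give a convergent spectral sequence
\begin{equation}\label{e:ss}
E^2_{p,q}\,=\,H_p(\C P^\infty)\otimes SH_q(W)\ \Longrightarrow\ SH^{S^1}_{p+q}(W),
\end{equation}
see \cite{V} and \cite[(1.1) and Theorem~1.3]{BO}.

\begin{definition}
If the numbers $b_i=\dim SH_i^{S^1,+}(W)$ are bounded and the limit exists, the
\emph{mean Euler characteristic} of~$W$ is
$$
\chi_m(W)\,=\,\lim_{N\to\infty}\frac1N\sum_{i=-N}^N(-1)^i\,b_i .
$$
\end{definition}

Finally, the mean index of a path in $\mathrm{Sp}(2n)$ is continuous in the path, additive
under direct sums and zero for paths of unipotent matrices. For non-degenerate paths,
$|\mu_{CZ}-\Delta|\le n$, see~\cite{SZ}.

\section{Proof of Theorem~A}

The first two paragraphs take place in the following setting, to which Theorem~A is reduced
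in paragraph~\ref{ss:filling}.

\smallskip
\begin{itemize}
\item[$(*)$] $(V,\lambda)$ is the completion of a Liouville domain, $W\subset V$ is a Liouville
domain for~$\lambda$ with boundary~$\Sigma$, and the time-$1$ map $\phi$ of a compactly
supported Hamiltonian~$K$ satisfies $\phi(W)\cap W=\emptyset$.
\end{itemize}

\subsection{Vanishing of symplectic homology}

\begin{proposition}\label{p:van}
Assume $(*)$. For every admissible $a$ there is an admissible $b>a$ with $\kappa_{ab}=0$.
In particular, $SH_*(W)=0$.
\end{proposition}

\begin{corollary}\label{c:chi}
Assume $(*)$, with $\Sigma$ simply-connected and $c_1|_{\pi_2(W)}=0$.
Then $SH^+_{n+1}(W)\neq0$, and $\chi_m(W)=(-1)^{n+1}\chi(W,\Sigma)/2$.
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{p:van}]
The Liouville flow of $V$ is complete, and its flow lines cross $\Sigma$ at most once.
It therefore identifies $\widehat W$ with an open subset of~$V$. Extend $r$ to a continuous
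function $V\to[0,\infty]$, with value $0$ on the skeleton of~$W$ and $\infty$ on
$V\setminus\widehat W$. The sets $\{r\le\rho\}$ with $\rho<\infty$ are compact, and
$W=\{r\le1\}$.

Reparametrize time so that $K_t=0$ for $t$ near $0$ and~$1$, and fix $m$ with
$$
|K|<m\quad\text{and}\quad|\lambda(X_K)-K|<m .
$$
For every admissible slope $a$, pick $\eta_a\in(0,1]$ such that there is no Reeb period in
$\big((1-\eta_a)a,\,a\big]$. Given~$a$, choose first $c$, then an admissible~$b$, and
then~$\eps$, such that
\begin{equation}\label{e:const}
c\,\eta_a>2m+1,\qquad b>\max\{a,\,c+1\},\qquad 0<\eps<\min\{1,\ c\,\eta_b,\ ac/b\}.
\end{equation}
Let $g\colon[0,\infty]\to\R$ be a smoothing of $z\mapsto\min\{z,c\}$ of the following kind:
$g$ is non-decreasing, constant near~$0$, equal to~$z$ on $[\eps,c]$, concave on $[c,\infty)$,
and constant on $[c+1,\infty]$. Define Hamiltonians on~$V$ by
$$
F=g(ar)-2m-\eps,\qquad H=g(br)-\eps,\qquad G_t=H+K_t\circ\phi_H^{-t}-m .
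$$
Then $F\le H-2m<G<H$, and all three are positive constants outside a compact set.

\medskip\noindent
\textbf{Step~1: }\emph{Every orbit of $G$ has negative action.}

\smallskip\noindent
Since $b>c+1$, the function $H$ is constant outside~$W$, with value at least $c-\eps$.
Its flow thus preserves $W$ and fixes $V\setminus W$ pointwise.
The flow of $G$ is $\phi_H^t\circ\phi_K^t$. Let $p$ be a fixed point of $\phi_H^1\circ\phi$.
If $\phi(p)$ were in~$W$, then so would be $p=\phi_H^1(\phi(p))$, contrary to
$\phi(W)\cap W=\emptyset$. Hence $p=\phi(p)\notin W$.

The orbit of $G$ through $p$ is therefore $x(t)=\phi_H^t(y(t))$, where $y(t)=\phi_K^t(p)$ is an
orbit of~$K$. The cylinder $w(\sigma,t)=\phi_H^{\sigma t}(y(t))$, $\sigma\in[0,1]$, joins $y$
to~$x$ and satisfies $\partial_\sigma w=tX_H$ and $H(w)=H(y)$. By Stokes' theorem,
$$
\int x^*\lambda-\int y^*\lambda\,=\,\int w^*\omega
\,=\,-\int_0^1t\,\frac{d}{dt}H(y(t))\,dt\,=\,\int_0^1H(y(t))\,dt-H(p).
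$$
As $G_t(x(t))=H(y(t))+K_t(y(t))-m$, we obtain
$$
\A_G(x)\,=\,\A_K(y)-H(p)+m\,<\,2m+\eps-c\,<\,0 .
$$

\medskip\noindent
\textbf{Step~2: }\emph{The orbits of $F$ and $H$ in $\{r<\eps/a\}$ have positive action, and all
their other orbits have negative action.}

\smallskip\noindent
By~\eqref{e:radial}, an orbit of $g(ar)$ lies on a level $z=ar\notin[\eps,c]$ and has action
$zg'(z)-g(z)$, where the first term is read as $0$ if $z=\infty$.
If $z<\eps$, the action is at least $-g(z)>-\eps$.
If $z>c$, then $ag'(z)$ is zero or a Reeb period below~$a$, so $g'(z)\le1-\eta_a$.
Concavity gives $c=g(c)\le g(z)+g'(z)(c-z)$, whence
$$
zg'(z)-g(z)\,\le\,c\,\big(g'(z)-1\big)\,\le\,-c\,\eta_a .
$$
The same holds with $b$ in place of~$a$. Passing to $F$ raises the actions by
$2m+\eps<c\,\eta_a$, and passing to $H$ raises them by $\eps<c\,\eta_b$.
Since $\eps/b<\eps/a<c/b<c/a$, the claim follows.

\medskip
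We now keep $G$ fixed and perturb $F$ and $H$ inside $\{r<\eps/a\}$ to make their orbits in this
set non-degenerate. For a small perturbation, Step~2 and the inequalities $F<G<H$ persist.
Then $F,G,H\in\mathcal H$.

\medskip\noindent
\textbf{Step~3: }\emph{The continuation map $HF^{>0}(F)\to HF^{>0}(H)$ is $\kappa_{ab}$.}

\smallskip\noindent
On the collar $C=\{\eps/a\le r\le c/b\}$ the functions $F$ and $H$ are affine in~$r$, with
slopes $a$ and~$b$. Let $\widehat F$ and $\widehat H$ be the Hamiltonians on~$\widehat W$ which
agree with them on $\{r\le c/b\}$ and continue affinely. By Step~2, the orbits of $\widehat F$
and $\widehat H$ are exactly the orbits of $F$ and $H$ of positive action.
Compute $HF(a)$, $HF(b)$ and $\kappa_{ab}$ from $\widehat F$ and~$\widehat H$, with regular
almost complex structures that are cylindrical on $\{r\ge\eps/a\}$. On~$V$ use almost complex
structures that agree with these on $\{r\le c/b\}$. It suffices to show that, in~$V$ as well as
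in~$\widehat W$, all Floer and continuation cylinders with both ends in $\{r<\eps/a\}$ stay
in $\{r<c/b\}$. For then the moduli spaces coincide, together with their linearized operators
and orientations.

Let $\beta(s)$ increase from $0$ to $1$. Adding a function of $s$ to a homotopy does not change
the Floer equation, so in place of $\beta F+(1-\beta)H$ we may consider
$$
L_s\,=\,\beta(s)\,(F+2m+\eps)+(1-\beta(s))\,(H+\eps),
$$
and likewise on~$\widehat W$. The differentials correspond to $\beta\equiv1$ and
$\beta\equiv0$. On $\{r\ge\eps/a\}$ we have $L_s=\beta\,g(ar)+(1-\beta)\,g(br)$ in~$V$, and
$L_s=\beta\,ar+(1-\beta)\,br$ in~$\widehat W$. In all cases, writing $X=X_{L_s}$,
$$
\partial_sL_s\le0\ \text{ on }\{r\ge\eps/a\},\qquad
\lambda(X)=L_s\ \text{ and }\ dr(X)=0\ \text{ on }C .
$$
Suppose that a cylinder $u$ reaches $\{r\ge c/b\}$. Choose a regular value
$\rho\in(\eps/a,c/b)$ of $r\circ u$. Then $S=\{r\circ u\ge\rho\}$ is a compact surface with
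non-empty boundary. If $j$ denotes the complex structure of the cylinder, the Floer equation
gives
$$
|\partial_su|^2\,ds\wedge dt=d\big(u^*\lambda-L_s(u)\,dt\big)+(\partial_sL_s)(u)\,ds\wedge dt,
\qquad du-X\otimes dt=-J\,(du-X\otimes dt)\circ j .
$$
Using $\lambda\circ J=dr$ on $C$, we find
$$
0\,\le\,\int_S|\partial_su|^2\,ds\wedge dt\,\le\,\int_{\partial S}\lambda(du-X\otimes dt)
\,=\,-\int_{\partial S}d(r\circ u)\circ j\,<\,0 .
$$
The last inequality holds because $j$ turns the positive tangent direction of~$\partial S$ into
the inward normal, along which $r\circ u$ has positive derivative.
This contradiction proves Step~3.

\medskip
Since $F<G<H$, the map in Step~3 factors through $HF^{>0}(G)$, which is zero by Step~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:chi}]
By Proposition~\ref{p:van} and~\eqref{e:les}, $SH^+_{n+1}(W)\cong H_{2n}(W,\Sigma)\ne0$.
By~\eqref{e:ss}, $SH^{S^1}_*(W)$ vanishes too, so~\eqref{e:lesS1} yields
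$$
b_i\,=\,\sum_{k\ge0}\dim H_{i+n-1-2k}(W,\Sigma).
$$
These numbers are bounded and vanish for $i<1-n$. For $i\ge n+1$ they satisfy
$$
(-1)^ib_i+(-1)^{i+1}b_{i+1}\,=\,(-1)^{n+1}\chi(W,\Sigma),
$$
and the formula for $\chi_m(W)$ follows.
\end{proof}

\subsection{Index-positivity}\label{ss:index}

\begin{lemma}\label{l:index}
In the situation of Corollary~\ref{c:chi}, every contact form for $\xi=\ker\alpha$ has a closed
Reeb orbit of positive mean index.
\end{lemma}

\begin{proof}
Write the form as $f\alpha$ with $f>0$. A constant factor does not affect mean indices, so we
may take $f\le1$. The domain $\{r\le f\}\subset W$ again satisfies~$(*)$, and its boundary
carries the form~$f\alpha$. It is thus enough to treat $\alpha$ itself.

Suppose that $\Delta(\gamma)\le0$ for all closed Reeb orbits~$\gamma$. The group $SH^+_*(W)$ is
a direct limit of homologies of complexes generated by orbits of arbitrarily small non-degenerate
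perturbations of non-decreasing Hamiltonians $h(r)$ with admissible slope.
Along a non-constant orbit of $h(r)$, the linearized flow is the direct sum of the linearized
Reeb flow on~$\xi$ and a shear. Along a constant orbit it is unipotent.
So all orbits of $h(r)$ have $\Delta\le0$. They form a compact set, and hence all orbits of a
sufficiently small perturbation have $\Delta<1$ and $\mu_{CZ}<n+1$.
It follows that $SH^+_{n+1}(W)=0$, contrary to Corollary~\ref{c:chi}.
\end{proof}

\subsection{Displacing the filling}\label{ss:filling}

\begin{lemma}\label{l:red}
Under the hypotheses of Theorem~A, one can achieve $(*)$ without changing $(W,d\lambda)$
or~$\xi$.
\end{lemma}

\begin{proof}
Add to $\lambda$ the differential of a compactly supported function so that $\lambda|_\Sigma$
becomes a contact form for~$\xi$. The Liouville vector field is then transverse to~$\Sigma$.
It points outwards, because $\Sigma$ is connected and
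$\int_\Sigma\lambda\wedge\omega^{n-1}=\int_W\omega^n>0$.
By Stokes' theorem $W$ has no closed component, so $W$ is connected.
Cut off the displacing Hamiltonian away from the trace of~$\Sigma$ to obtain a compactly
supported~$K$ with $\phi(\Sigma)\cap\Sigma=\emptyset$. Take a member of the exhaustion whose
interior contains $W$ and both supports, and replace $V$ by the completion of its component
containing~$W$.

It remains to see that $\phi$ displaces~$W$. As $W$ and $\phi(W)$ have the same volume, neither
lies in the interior of the other. The set $U=V\setminus\Int W$ is non-compact, and it is
connected since $V$ and $\Sigma$ are. The connected hypersurface
$\partial\phi(W)=\phi(\Sigma)$ misses~$\Sigma$, so it misses $U$ or~$W$. If it missed~$U$, then
$U$ would be disjoint from the compact set~$\phi(W)$, giving $\phi(W)\subset\Int W$.
So it misses~$W$. Since $W\not\subset\Int\phi(W)$, we conclude that $\phi(W)\cap W=\emptyset$.
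\end{proof}

Lemma~\ref{l:red}, Lemma~\ref{l:index} and Corollary~\ref{c:chi} together prove part~(i) of
Theorem~A.

\subsection{Rational homology spheres}\label{ss:rat}

\begin{lemma}\label{l:rat}
If $(*)$ holds and $\Sigma$ is a rational homology sphere, then $\chi(W,\Sigma)=1$.
\end{lemma}

\begin{proof}
The inclusion $W\to V$ is homotopic to $\phi|_W$, which takes values in $U=V\setminus\Int W$.
The map $H_*(W)\to H_*(W,\Sigma)\cong H_*(V,U)$ is therefore zero, and $H_k(W,\Sigma)$ injects
into the reduced group $\widetilde H_{k-1}(\Sigma)$. Thus $H_k(W,\Sigma)=0$ for $k\ne2n$, while
$H_{2n}(W,\Sigma)=\Q$.
\end{proof}

Inserting this value into the formula of part~(i) gives part~(ii), and Theorem~A is proved.

\end{document}
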